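# The strong 2-variation of semimartingales: a criterion in terms of the symbol and some applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the paths of a semimartingale have finite strong 2-variation. This is the one exponent $\gamma>1$ which the theorems of Bretagnolle (1972) and Lépingle (1976) on $\gamma$-variation leave undecided. The criterion is necessary and sufficient, holds path by path, and can be read off either from the probabilistic symbol or from the jumps. For a Lévy process with exponent $\psi$ it reduces to $\Re\psi(\xi)=O(|\xi|^2/\log\log|\xi|)$. We also prove a two-sided Lépingle inequality at the exponent 2. As an application, we answer a question of A. Lewko and M. Lewko on random walks with finite variance.

**Keywords:** Blumenthal–Getoor index; Lépingle inequality; Lévy process; semimartingale; strong variation; symbol.

## 1. Introduction

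One of the questions which led to the Blumenthal–Getoor index $\beta$ [2] is whether the strong $\gamma$-variation
$$\sup_{0=t_0<\dots<t_n=T}\ \sum_k|X_{t_k}-X_{t_{k-1}}|^\gamma$$
of a process is finite. We answer it for $\gamma=2$ and every semimartingale, and we write $V(X)$ for the supremum in this case. Since the partition may depend on the path, $V(X)$ differs from the quadratic variation $[X]_T$. For Brownian motion it is infinite.

Our criterion can be stated in the language of Schnurr [19]. For a homogeneous diffusion with jumps (h.d.w.j.), that is, a semimartingale with differential characteristics $(b(X_s),Q(X_s),N(X_s,dy))$, he studied the symbol
$$p(x,\xi)=-ib(x)'\xi+\tfrac12\xi'Q(x)\xi-\int\big(e^{iy'\xi}-1-iy'\xi1_{\{|y|\le1\}}\big)N(x,dy).$$
He showed that its size at frequency $1/r$ controls the maximum process at distance $r$, and that this rests on the semimartingale structure and not on the Markov property. We use a related quantity, built from the jumps and their compensator, as a clock, one clock for each scale. Maximal inequalities relative to these clocks need no regularity of the characteristics, and they are precise enough to detect iterated logarithms. For a h.d.w.j. the outcome is that, almost surely,
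$$V(X)<\infty\iff\sup\sum_k|\xi_k|^{-2}\,\phi\Big(\int_{t_{k-1}}^{t_k}\Re p(X_s,\xi_k)\,ds\Big)<\infty .$$
Here $\phi(u)=u\log\log(e^e+u)$, and the supremum runs over all partitions and all frequencies $|\xi_k|\ge1$.

We recall the earlier results, restricting ourselves to $\gamma>1$. For Lévy processes without Gaussian part, Blumenthal and Getoor [2] and Monroe [15] identified $\beta$ as the critical exponent. Bretagnolle [3] showed that for $\gamma<2$ the variation is finite if and only if $\int(1\wedge|y|^\gamma)N(dy)<\infty$. Lépingle [10] treated all semimartingales. The variation is always finite for $\gamma>2$. For $\gamma<2$ it is finite exactly when the continuous martingale part vanishes and $\sum|\Delta X_s|^\gamma<\infty$. The criteria for Markov processes in [13, 18] concern exponents strictly above an index.

At $\gamma=2$, Taylor [20] found the exact variation function of Brownian motion. Qian [17] and Lewko and Lewko [11, 12] obtained the growth rate for sums of independent variables. Lépingle's moment inequality fails at this exponent, even for bounded martingales [8], and the usual substitute is the weaker jump-counting inequality, see [14]. As far as we know, no necessary and sufficient condition for $V(X)<\infty$ was available, even for Lévy processes.

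Section 2 shows that such a condition cannot involve the sizes of the jumps alone. The main results, Theorems 3.2, 3.3 and 3.4, are stated in Section 3. Section 4 contains applications, and Section 5 the proofs.

We follow [7] and assume the usual hypotheses. The horizon $T<\infty$ is fixed, and $\inf\emptyset=\infty$. A semimartingale in $\mathbb R^d$ has jump measure $\mu$ and characteristics $(B,C,\nu)$. Intervals have the form $I=(s,t]\subset(0,T]$. We write $X(I)=X_t-X_s$, $V(X;I)$ for the 2-variation on $[s,t]$, and $\operatorname{Var}$ for the total variation. A number is *dyadic* if it belongs to $2^{\mathbb Z}$. Constants $c$ may change from line to line and depend at most on $d$. Finally, $\ell(u)=\log\log(e^e+u)$, so that $\phi(u)=u\ell(u)$. As $\ell\ge1$ is increasing and concave, $\phi$ is superadditive and
$$a\phi(u)\le\phi(au)\le a^2\phi(u),\qquad a\ge1.\tag{1}$$

## 2. Two martingales with the same jumps

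For $1<\gamma<2$, the order in which the jumps occur has no influence on the finiteness of the variation. At $\gamma=2$ it has.

**Example 2.1.** Let $T=1$ and $a_k=\exp(-\exp 2^k)$, $k\ge1$. Let $Y^k$ be independent symmetric compound Poisson processes with jumps $\pm a_k$ and rate $2^{-k}a_k^{-2}$. Put
$$X_t=\sum_kY^k_t,\qquad \hat X_t=\sum_kY^k_{(2^kt-1)^+\wedge1}.$$
These square-integrable martingales have the same jumps, path by path. In $\hat X$ the $k$th component runs only during $I_k=(2^{-k},2^{1-k}]$.

We anticipate the results of the next section. The Lévy measure of $X$ satisfies $\int_{|y|\le r}y^2N(dy)\le2/\log\log(1/r)$ for small $r$. Hence $V(X)<\infty$ a.s. by Theorem 3.3. For $\hat X$, the integrated symbol on $I_k$ at $\xi_k=\pi/a_k$ equals $2^{1-k}a_k^{-2}$, and
$$\xi_k^{-2}\phi(2^{1-k}a_k^{-2})\to2/\pi^2 .$$
Hence $V(\hat X)=\infty$ a.s. by Theorem 3.2.

## 3. Definitions and main results

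**Definition 3.1.** Let $X$ be a semimartingale in $\mathbb R^d$. Its *integrated (real) symbol* is
$$\Psi(I,\xi)=\tfrac12\xi'C(I)\xi+\int(1-\cos y'\xi)\,\nu(I\times dy).$$
As a pathwise version of Pruitt's function [16], let
$$h(I,r)=\frac{\operatorname{tr}C(I)}{r^2}+\sum_{s\in I}\Big(1\wedge\frac{|\Delta X_s|^2}{r^2}\Big),\qquad w(I)=\sup_{r>0}r^2\phi(h(I,r)).$$
With suprema over finite families of disjoint intervals $I_k$ and over $|\xi_k|\ge1$, put
$$W(X)=\sup\sum_kw(I_k),\qquad \Sigma(X)=\sup\sum_k|\xi_k|^{-2}\phi(\Psi(I_k,\xi_k)).$$

For a h.d.w.j. we have $\Psi(I,\xi)=\int_I\Re p(X_s,\xi)\,ds$. Observe that $\Sigma$ depends only on the characteristics, and $W$ only on the path of $\operatorname{tr}[X]$.

**Theorem 3.2.** *For every semimartingale $X$ in $\mathbb R^d$, up to null sets,*
$$\{V(X)<\infty\}=\{W(X)<\infty\}=\{\Sigma(X)<\infty\}.$$

**Theorem 3.3.** *For a Lévy process in $\mathbb R^d$ with exponent $\psi$ and triplet $(b,Q,N)$, the following are equivalent:*

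1. *$V(X)<\infty$ almost surely;*
2. *$\Re\psi(\xi)=O(|\xi|^2/\log\log|\xi|)$ as $|\xi|\to\infty$;*
3. *$Q=0$ and $\displaystyle\limsup_{r\downarrow0}\ \log\log\frac1r\int_{|y|\le r}|y|^2N(dy)<\infty$.*

*If they fail, then $V(X)=\infty$ almost surely.*

The functional $W$ also takes the place of the bracket in Lépingle's inequality.

**Theorem 3.4.** *For $1\le\alpha<\infty$ there is a constant $c_\alpha$, depending only on $\alpha$ and $d$, such that every local martingale $M$ in $\mathbb R^d$ satisfies*
$$c_\alpha^{-1}\,\mathbb EW(M)^{\alpha/2}\le\mathbb EV(M)^{\alpha/2}\le c_\alpha\,\mathbb EW(M)^{\alpha/2}.$$

All three theorems rest on the following comparison.

**Proposition 3.5.** *Let $M$ be a real square-integrable martingale. There is a random measure $\Pi$ on $(0,T]$ with $\mathbb E\,\Pi(0,T]\le c\,\mathbb E[M]_T$ such that almost surely, for all intervals $I$,*
$$|M(I)|^2\le c\,\big(w(I)+\Pi(I)\big),\tag{2}$$
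$$w(I)\le c\,\big(V(M;I)+\Pi(I)\big).\tag{3}$$
*The constant $c$ is absolute. The measure $\Pi$ need not be adapted.*

## 4. Examples and applications

**Example 4.1.** Let $a>0$, and consider a real Lévy process with $Q=0$ whose Lévy density near zero is
$$|y|^{-3}\big(\log\tfrac1{|y|}\big)^{-1}\big(\log\log\tfrac1{|y|}\big)^{-1-a}.$$
Here $\beta=2$ for every $a$. The truncated second moment is $\frac2a(\log\log\frac1r)^{-a}$, so the 2-variation is finite if and only if $a\ge1$.

**Corollary 4.2.** *Let $X$ be a h.d.w.j. and $k(x,\xi)=\ell(|\xi|)|\xi|^{-2}\Re p(x,\xi)$. Almost surely,*
$$\int_0^T\sup_{|\xi|\ge1}k(X_s,\xi)\,ds<\infty\ \Longrightarrow\ V(X)<\infty\ \Longrightarrow\ \sup_{|\xi|\ge1}\int_0^Tk(X_s,\xi)\,ds<\infty.$$

*Proof.* Along each path $\Psi((0,T],\xi)=O(|\xi|^2)$ for $|\xi|\ge1$. Hence $\ell(\Psi(I,\xi))=O(\ell(|\xi|))$ uniformly in $I$, and the first condition gives $\Sigma<\infty$. For the second implication, use $\phi(\Psi((0,T],\xi))\le\Sigma|\xi|^2$ and $\phi^{-1}(v)\sim v/\ell(v)$ as $v\to\infty$. ∎

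For instance, suppose that $\Re p(x,\xi)\asymp|\xi|^2\ell(|\xi|)^{-a(x)}$ for $|\xi|\ge1$, locally uniformly in $x$. By Corollary 4.2 and Fatou's lemma, $V(X)$ is finite exactly on those paths which spend zero time in $\{a<1\}$.

**Corollary 4.3.** *Let $H$ be locally bounded and predictable. Then $V(H\cdot X)<\infty$ a.s. on $\{V(X)<\infty\}$. If $|H|\le1$ and $M$ is a real local martingale, then $\mathbb EV(H\cdot M)^{\alpha/2}\le c_\alpha^2\,\mathbb EV(M)^{\alpha/2}$ for $\alpha\ge1$.*

*Proof.* Passing from $X$ to $H\cdot X$ multiplies $h$ by at most $1\vee\sup_t|H_t|^2$. Apply (1) and Theorems 3.2 and 3.4. ∎

In particular, let $dX=\Phi(X_-)\,dZ$, where $\Phi$ is continuous with values in the invertible matrices. Then $X$ has finite 2-variation if and only if $Z$ has.

For a martingale with $n$ discrete steps we have $h\le n$, and therefore
$$w(I)\le\ell(n)\,[M](I).\tag{4}$$
Theorem 3.4 thus gives $\mathbb EV(M)^{\alpha/2}\le c_\alpha\ell(n)^{\alpha/2}\,\mathbb E[M]_n^{\alpha/2}$. For $\alpha=2$ and weighted sums of bounded independent variables, this bound is in [12].

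Lewko and Lewko [11, Theorem 1] proved the next statement for steps with a finite moment of order $2+\delta$, $\delta>0$. For finite variance they obtained convergence in probability, and they left open whether the extra moment is needed for almost sure convergence.

**Theorem 4.4.** *Let $(M_n)$ be a real random walk with centred steps of variance $\sigma^2<\infty$. Then*
$$\lim_{n\to\infty}\frac{V(M;(0,n])}{n\log\log n}=2\sigma^2\quad\text{a.s.}$$

*Proof.* With the constant $c$ of (2), let
$$Y(I)=\max\sum_k\big(|M(I_k)|^2-c\,w(I_k)\big)^+,$$
where the maximum runs over the partitions of $I$ into intervals with integer endpoints. This family is stationary and superadditive. By (2), applied on $[0,n]$, we have $\sup_n\mathbb EY(0,n]/n<\infty$. Kingman's ergodic theorem [9] shows that $Y(0,n]/n$ has a finite limit a.s. By (4),
$$V(M;(0,n])\le c\,\ell(n)[M]_n+Y(0,n],$$
so the upper limit in the theorem is at most $c\sigma^2$.

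Now split each step into a bounded centred part and a centred part of variance at most $\varepsilon$. Apply [11, Theorem 1] to the first walk and the bound just proved to the second. Since $V^{1/2}$ is a seminorm, the claim follows as $\varepsilon\to0$. ∎

## 5. Proofs of the main results

### 5.1. Jumps and their compensator

In this subsection $X$ is a semimartingale with $\mathbb E\operatorname{tr}[X]_T<\infty$. We sort its quadratic variation by time and jump size:
$$q(I\times D)=\operatorname{tr}C(I)\,1_D(0)+\int|y|^21_D(|y|)\,\mu(I\times dy),\qquad D\subset[0,\infty).$$
Replacing $\mu$ by $\nu$ in the definitions of $q,h,w,W$ gives $\tilde q,\tilde h,\tilde w,\widetilde W$. Put
$$m=q+\tilde q,\qquad A(I)=m(I\times[0,\infty)).$$
An *error measure* is a random measure $\Pi$ on $(0,T]$ with $\mathbb E\,\Pi(0,T]\le c\,\mathbb EA(0,T]$.

For a finite measure $\kappa$ on $(0,T]\times[0,\infty)$, let
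$$w_\kappa(I)=\sup_{r>0}r^2\phi\big(r^{-2}\kappa(I\times[0,r])\big).$$
This is at least $\kappa(I\times[0,\infty))$, and it is infinite if $\kappa(I\times\{0\})>0$.

Fix a large absolute integer $n_0\ge22$. For dyadic $r$ and integers $n\ge n_0$, consider the band $B_{r,n}=(2^{-n^{16}}r,r]$. For given $n$, each positive number lies in $n^{16}$ of these bands. We call a band *full* for $(\kappa,I)$ if $\kappa(I\times B_{r,n})\ge2^nr^2$.

**Lemma 5.1.** (a) *We have $w_q\le w\le64w_q$ and $w_{\tilde q}\le\tilde w\le64w_{\tilde q}$.*

(b) *If $\kappa(I\times\{0\})=0$, then*
$$w_\kappa(I)\le c\,\kappa(I\times[0,\infty))+16\sup_{B_{r,n}\ \mathrm{full}}\kappa(I\times B_{r,n})\log n .$$

*Proof.* (a) Put $u(r)=r^{-2}q(I\times[0,r])$. Then $u(r)\le h(I,r)\le4\sum_{j\ge0}u(2^jr)$. By (1),
$$\phi(2^ju(2^jr))\le4^j\phi(u(2^jr))\le w_q(I)/r^2.$$
Hence $h(I,r)\le8\phi^{-1}(w_q(I)/r^2)$, and (1) gives the claim. The proof for $\tilde q$ is the same.

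(b) We may restrict $\kappa$ to sizes above $\varepsilon$ and let $\varepsilon\to0$ at the end. So assume $0<w_\kappa(I)<\infty$. Rounding a nearly optimal radius up, we find a dyadic $r$ such that $v=\kappa(I\times[0,r])$ satisfies $w_\kappa(I)\le8v\ell(v/r^2)$. Define the integer $n$ by $2^{n+1}\le v/r^2<2^{n+2}$.

If $n<n_0$, the first term suffices. Otherwise $w_\kappa(I)\le8v\log n$. If the sizes up to $2^{-n^{16}}r$ carried more than $v/2$, this radius would give
$$w_\kappa(I)>\tfrac v2\,\ell\big(4^{n^{16}}\big)\ge8v\log n,$$
a contradiction. Thus $\kappa(I\times B_{r,n})\ge v/2\ge2^nr^2$. ∎

The next lemma turns estimates between stopping times into estimates for all intervals.

**Lemma 5.2.** *Let $G$ be adapted, increasing and càdlàg with $G_0=0$. Let $u>0$, $k_0\ge4$ and $\tau_i=\inf\{t\le T:G_t\ge iu\}$. If $\tau_i\le T$, call $(\tau_{i-1},\tau_i]$ a piece. Suppose that the event "the $i$th piece exists and is bad" lies in $\mathcal F_{\tau_i}$ and has probability at most $1/64$ given $\mathcal F_{\tau_{i-1}}$.*

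*Then there is a random measure $\Gamma$ with $\mathbb E\,\Gamma(0,T]\le c\,2^{-k_0/2}\,\mathbb EG_T$ and the following property. Every interval $I$ with $G(I)\ge k_0u$ and $G(I)>\Gamma(I)$ contains at least $G(I)/(4u)$ pieces which are not bad.*

*Proof.* For integers $i\ge1$ and $k\ge k_0/2$, place mass $2ku$ at $\tau_i$ if at least $k/2$ of the pieces numbered $i+1,\dots,i+k$ are bad. This has probability at most
$$2^k64^{-k/2}\,\mathbb P(\tau_i\le T)=4^{-k}\,\mathbb P(\tau_i\le T).$$
Let $\Gamma$ be the sum of these masses. Since $u\sum_{i\ge1}\mathbb P(\tau_i\le T)\le\mathbb EG_T$, the bound on its expectation follows.

If $\tau_i,\dots,\tau_{i+k}$ are the times lying in $I$, then $k\ge G(I)/u-2\ge G(I)/(2u)\ge k_0/2$. As $\Gamma(I)<G(I)\le2ku$, fewer than half of these $k$ pieces are bad. ∎

**Lemma 5.3.** *There is an error measure $\Pi$ such that a.s., for all $I$,*
$$w_m(I)\le c\,\big(w_q(I)\wedge w_{\tilde q}(I)+\Pi(I)\big).$$

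*Proof.* If $C(I)\ne0$, both sides are infinite, so we only consider intervals with $C(I)=0$. For a band $B_{r,n}$ put
$$G^1_t=q((0,t]\times B_{r,n}),\qquad G^2_t=\tilde q((0,t]\times B_{r,n}),\qquad G=G^1+G^2.$$
Both $G^1$ and $G^2$ have jumps of size at most $r^2$. Their difference is a martingale with $d\langle G^1-G^2\rangle\le r^2dG^2$.

Take $u=2^{n/2}r^2$ and $k_0=2^{n/2}$. Call a piece $P$ bad if $|G^1(P)-G^2(P)|>u/4$. By Chebyshev's inequality, this has conditional probability at most $32r^2/u\le1/64$. Every piece has $G(P)\ge3u/4$, so a piece which is not bad has $G^1(P)\wedge G^2(P)\ge u/4$.

Let $\Gamma_{r,n}$ be given by Lemma 5.2, and let the band be full for $(m,I)$. Then either $G(I)\le\Gamma_{r,n}(I)$, or
$$G^1(I)\wedge G^2(I)\ge G(I)/16\ge2^{n-4}r^2.$$
In the second case $G(I)\log n\le c\,(w_q(I)\wedge w_{\tilde q}(I))$. Lemma 5.1(b) now gives the claim with $\Pi=A+\sum_{r,n}\Gamma_{r,n}\log n$. This is an error measure because
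$$\sum_nn^{17}\,2^{-2^{n/2}/2}\log n<\infty.\tag{5}$$
∎

### 5.2. The upper bound

If $C(I)>0$, then (2) is trivial. If $C(I)=0$, the continuous martingale part is constant on $I$. We may therefore assume that $M$ is purely discontinuous with $M_0=0$. Recall that a.s. $M$ is constant on every interval on which $A=[M]+\langle M\rangle$ is constant.

Let $\chi(y)=y^2\wedge|y|$. The clock at scale $r$ is
$$H_r(I)=\int\chi(y/r)\,(\mu+\nu)(I\times dy).$$
Since $\chi(y)\asymp|e^{iy}-1-iy|$, its predictable half is comparable to the Lévy–Khintchine integral at frequency $1/r$, with the absolute value taken inside. We have
$$r^2H_r\le A,\qquad (R/r)H_R\le H_r\le(R/r)^2H_R\quad(r\le R).\tag{6}$$

The following lemma plays the role of the maximal inequality [19, Proposition 3.10]. The supermartingale in its proof is a variant of one used in [1].

**Lemma 5.4.** *For a stopping time $\tau$, let*
$$Z(\tau,r)=r^{-1}\sup\{|M_t-M_\tau|:\ \tau\le t\le T,\ H_r(\tau,t]\le21\}.$$
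*Then $\mathbb E\big[e^{Z(\tau,r)^2/100};\,\tau\le T\big]\le c\,\mathbb P(\tau\le T)$.*

*Proof.* The function $g(y)=e^{y-\chi(y)}-1-y$ satisfies $|g|\le\chi$. For $\theta\ne0$ let
$$U=\exp(\theta M-\chi(\theta y)*\mu),\qquad K=\chi(\theta y)*\nu.$$
By Itô's formula, $dU=U_-\big(\theta\,dM+d(g(\theta y)*\mu)\big)$. The drift of $U$ is thus at most $U_-\,dK$. As $K$ is predictable and increasing,
$$d(Ue^{-K})=e^{-K}dU+U_-\,de^{-K},\qquad de^{-K}\le-e^{-K}dK.$$
So $U_te^{-K_t}=\exp(\theta M_t-H_{1/|\theta|}(0,t])$ is a positive supermartingale.

Apply this to $M-M^\tau$ with $\theta=\pm a/r$, where $a\ge1$. By (6),
$$\mathbb P(Z>z\mid\mathcal F_\tau)\le2e^{-az+21a^2}.$$
For $z\ge42$, the choice $a=z/42$ gives the bound $2e^{-z^2/84}$. ∎

**Proof of (2).** A *marker* is a triple $(\tau,r,\varpi)$ consisting of a stopping time, a deterministic dyadic scale and a deterministic weight. We shall construct countably many markers such that, pathwise,
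$$\sum\varpi r^21_{\{\tau\le T\}}\le c\,A(0,T].\tag{7}$$
For a marker put $\tau^+=\inf\{t\ge\tau:H_r(\tau,t]\ge1\}$. By Lemma 5.4 and (7),
$$\Pi=\sum\varpi r^2e^{Z(\tau,r)^2/100}(\delta_\tau+\delta_{\tau^+})\tag{8}$$
is then an error measure. Atoms at infinity are dropped.

For $j\ge0$ let $L_j=\lceil\exp4^j\rceil$. Let $H_{r,j}$ be the part of $H_r$ which comes from $|y|>2^{-L_j}r$. Summing $r^2\chi(y/r)=y^2\wedge r|y|$ over dyadic $r<2^{L_j}|y|$ gives
$$\sum_rr^2H_{r,j}(0,T]\le(L_j+2)A(0,T].\tag{9}$$

The *$(R,j)$-ticks* are the finite ones among the times $\inf\{t:H_{R,j}(0,t]\ge k\}$, $k=1,2,\dots$ Every interval of $H_{R,j}$-mass at least one contains a tick. We call a time $s$ *$(r,j)$-exposed* if, for some dyadic $R\in[r,2^{L_j}r]$, there is an $(R,j)$-tick $\sigma\le s$ with $H_R(\sigma,s]\le20$.

*Step 1: markers of the first kind.* For each $(R,j)$-tick $\sigma$, each dyadic $r\in[2^{-L_j}R,R]$ and each integer $0\le i\le20(R/r)^2$, take the marker with scale $r$ and
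$$\tau=\inf\{t\ge\sigma:H_r(\sigma,t]\ge i\},\qquad\varpi=2^{-j}L_j^{-2}.$$
For one tick, the numbers $r^2$ add up to at most $21(L_j+1)R^2$. There are at most $H_{R,j}(0,T]$ ticks, so (9) gives (7) for these markers.

*Step 2: markers of the second kind.* Let $\tau_{r,i}=\inf\{t:H_r(0,t]\ge i\}$ for $i\ge1$. Call $(r,i)$ *$j$-fresh* if $\tau_{r,i}\le T$ and there is a time $s<\tau_{r,i}$ which is not $(r,j)$-exposed and satisfies
$$H_{r,j}(s,\tau_{r,i}]\ge3,\qquad H_r(s,\tau_{r,i}]\le20.$$
We call such an $s$ a witness. The conditions involve only the clocks stopped at $\tau_{r,i}$. By the measurable projection theorem, the event of being $j$-fresh lies in $\mathcal F_{\tau_{r,i}}$. We take the marker with scale $r$ and weight $2^{-j}$ whose time is $\tau_{r,i}$ on this event and $\infty$ otherwise.

To obtain (7) it suffices to show that, for each $j$,
$$\sum_{(r,i)\ j\text{-fresh}}r^2\le c\,A(0,T].\tag{10}$$
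Unlike (9), this bound contains no factor $L_j$.

Choose a witness $s$ for each fresh pair and put
$$\Lambda_{r,i}=\{v\in(s,\tau_{r,i}]:H_{r,j}(s,v]\ge2\}.$$
Then $H_{r,j}(\Lambda_{r,i})\ge1$, that is,
$$r^2\le\int1_{\Lambda_{r,i}}(v)\,1_{\{r<2^{L_j}|y|\}}\,(y^2\wedge r|y|)\,(\mu+\nu)(dv,dy).\tag{11}$$
If $v\in\Lambda_{r,i}$, then $|H_r(0,v]-i|\le20$. For fixed $r$, a time therefore lies in at most 41 of these sets.

Next, $\Lambda_{r,i}$ and $\Lambda_{R,i'}$ are disjoint if $32r\le R\le2^{L_j}r$. Indeed, suppose that $v$ lies in both, and let $s,s'$ be the respective witnesses. By (6), $H_{R,j}(s,v]\le20r/R<1$, while $H_{R,j}(s',v]\ge2$. Hence $s'<s$, and $(s',s]$ contains an $(R,j)$-tick $\sigma$. Since $H_R(\sigma,s]\le H_R(s',v]\le20$, the witness $s$ is $(r,j)$-exposed, which is impossible.

Now sum (11) over the fresh pairs, and fix $(v,y)$. The scales $r<|y|$ contribute at most $41\cdot2y^2$ to the integrand. By the disjointness just proved, at most five scales in $[|y|,2^{L_j}|y|)$ contribute, each at most $41y^2$. This proves (10).

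*Step 3: chaining.* Fix a path and an interval $I=(s,t]$. We may assume $0<w_m(I)+\Pi(I)<\infty$. Choose a dyadic $\rho$ with
$$\rho^2/4<w_m(I)+\Pi(I)\le\rho^2,$$
and let $r_j=2^{-j}\rho$. Then
$$H_{r_j}(I)-H_{r_j,j}(I)=r_j^{-2}\,m(I\times[0,2^{-L_j}r_j])\le1,\tag{12}$$
since otherwise $w_m(I)>r_j^2\ell(4^{L_j})\ge4^jr_j^2=\rho^2$. Put
$$J_j=\{v\in[s,t]:H_{r_j}(s,v]\le20\},\qquad O_j=\sup_{v\in J_j}|M_v-M_s|.$$

As $A(I)\le\rho^2$, we have $J_0=[s,t]$. By (6), the $J_j$ decrease to $J_\infty=\{v\in[s,t]:A(s,v]=0\}$, and $M$ is constant on this set. If $\sup J_\infty\notin J_\infty$, then $J_j=J_\infty$ for large $j$. Otherwise we use the right continuity of $M$ at $\sup J_\infty$. In both cases $O_j\to0$.

If $J_j=J_{j+1}$, then $O_j=O_{j+1}$. Suppose instead that there is a $v\in J_j\setminus J_{j+1}$, and write $r=r_j$. By (6), $5<H_r(s,v]\le20$. There are two cases.

*(i) The time $s$ is $(r,j)$-exposed.* Let $R$ and $\sigma$ be as in the definition. Then $i=\lfloor H_r(\sigma,s]\rfloor\le20(R/r)^2$. The corresponding marker of the first kind has $\tau\le s$ and $H_r(\tau,s]<1$, so $\tau^+\in(s,v]\subset I$. From (8) and $\Pi(I)\le\rho^2$ we get
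$$Z(\tau,r)^2\le100\log(8^jL_j^2)\le c\,4^j.$$
Therefore $O_j\le2rZ(\tau,r)\le c\rho$.

*(ii) The time $s$ is not $(r,j)$-exposed.* Let $i=\lceil H_r(0,s]\rceil+4$ and $\tau=\tau_{r,i}$. Then $\tau\in(s,v]$ and $4\le H_r(s,\tau]\le20$. By (12), the pair $(r,i)$ is $j$-fresh with witness $s$. Hence (8) gives $Z(\tau,r)^2\le100\log8^j$. Moreover $|\Delta M_\tau|\le20r$. For $s\le v'<\tau$ we have $H_r(s,v']<5$, so $[s,\tau)\subset J_{j+1}$. Altogether,
$$O_j\le O_{j+1}+20r+rZ(\tau,r)\le O_{j+1}+c\rho\,2^{-j}\sqrt{j+1}.$$

We iterate until case (i) first occurs, or indefinitely if it never does. This gives $|M(I)|\le O_0\le c\rho$, that is,
$$|M(I)|^2\le c\,(w_m(I)+\Pi(I)).$$
Lemmas 5.3 and 5.1(a) yield (2). ∎

### 5.3. The lower bound

Now $M$ is any real square-integrable martingale with $M_0=0$. For $R>0$ and an integer $S$, put
$$F(I)=\int_{|y|>2^{-S}R}(y^2\wedge R|y|)\,\nu(I\times dy).$$
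Call an interval $P$ *$(R,S)$-bad* if
$$\tilde q(P\times[0,2^{-S}R])\ge R^2/2,\qquad F(P)\le S^{-1/2}R^2,\qquad V(M;P)<c_0R^2\log S.$$
In the next proof we cover most of the time by intervals with unusually large increments. This idea goes back to Taylor [20]; see also [17].

**Lemma 5.5.** *There are absolute constants $c_0>0$ and $S_0$ such that, for $S\ge S_0$, $R>0$ and stopping times $\sigma\le\tau\le T$,*
$$\mathbb P\big((\sigma,\tau]\text{ is }(R,S)\text{-bad}\mid\mathcal F_\sigma\big)\le1/64.$$

*Proof.* By scaling, let $R=1$. Put $b=2^{-S}$ and $\eta=S^{-1/2}$. Replace $M$ by the stochastic integral of the indicator of the predictable set
$$\{t:\sigma<t\le\tau,\ F(\sigma,t]\le\eta\}$$
with respect to $M$. On the bad event, this changes nothing on $(\sigma,\tau]$. The new martingale is constant outside this interval and always satisfies $F(0,T]\le\eta$. Shifting time, we assume $\sigma=0$ and work conditionally on $\mathcal F_0$.

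Write $M=Y+M'+M''$ with
$$M'=y1_{\{b<|y|\le1\}}*(\mu-\nu),\qquad M''=y1_{\{|y|>1\}}*(\mu-\nu).$$
Then
$$\mathbb E|M'_T|^2\le\eta,\qquad \mathbb E\operatorname{Var}(M'')\le2\eta,\qquad |\Delta Y|\le2b,\qquad \Delta\langle Y\rangle\le b^2.$$
Furthermore $\langle Y\rangle_T=\tilde q((0,T]\times[0,b])-\sum_t\hat y_t^2$, where
$$\hat y_t=\int_{|y|\le b}y\,\nu(\{t\}\times dy)=-\int_{|y|>b}y\,\nu(\{t\}\times dy).$$
The first expression is bounded by $b$. Multiplying it by the second gives $\hat y_t^2\le F(\{t\})$. On the bad event we thus have $\langle Y\rangle_T\ge1/2-\eta\ge1/4$.

Continue $Y$ after $T$ by an independent Brownian motion, and keep $M'$ and $M''$ constant there. Let $\zeta(a)=\inf\{t:\langle Y\rangle_t\ge a\}$. For $D=(a,a']$, write $\hat D=(\zeta(a),\zeta(a')]$ and $\mathcal F_D=\mathcal F_{\zeta(a)}$.

If $|D|\ge2b^2$, then $|D|/2\le\langle Y\rangle(\hat D)\le3|D|/2$. Given $\mathcal F_D$, the variable $Y(\hat D)$ is therefore centred with variance at least $|D|/2$. By the Burkholder–Rosenthal inequality [4], its fourth moment is at most $c|D|^2$. Hölder's inequality gives $\mathbb E[Y(\hat D)^+\mid\mathcal F_D]\ge|D|^{1/2}/c$. The Paley–Zygmund inequality then yields an absolute $c_1\in(0,1)$ with
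$$\mathbb P\big(Y(\hat D)\ge c_1|D|^{1/2}\mid\mathcal F_D\big)\ge c_1.$$
Let $\lambda=\lfloor\log S/(8\log(1/c_1))\rfloor$, and call $D$ *steep* if $Y(\hat D)\ge c_1(\lambda|D|)^{1/2}$. Cutting $D$ into $\lambda$ equal parts shows that
$$\mathbb P(D\text{ is steep}\mid\mathcal F_D)\ge c_1^\lambda\ge S^{-1/8}\qquad\text{if }|D|\ge2\lambda b^2.\tag{13}$$

Starting from $(0,1/4]$, which is generation 0, divide each cell into $S$ equal children, down to generation $g_0=\lceil S^{1/4}\rceil$. For large $S$, (13) applies to all cells. Let $U_D$ be the fraction of the cell $D$ which is not covered by steep cells contained in $D$ and of generation less than $g_0$. Thus $U_D=1$ in generation $g_0$, and in earlier generations
$$U_D=1_{\{D\text{ not steep}\}}\ \frac1S\sum_{D'\text{ child of }D}U_{D'}.$$

Suppose that $\mathbb E[U_{D'}\mid\mathcal F_{D'}]\le z$ for all children. The variables $U_{D'}-\mathbb E[U_{D'}\mid\mathcal F_{D'}]$ are martingale differences bounded by one, so their average has conditional $L^2$-norm at most $S^{-1/2}$. Hence
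$$\mathbb E[U_D\mid\mathcal F_D]\le(1-S^{-1/8})z+S^{-1/2}.$$
By induction, $\mathbb EU_{(0,1/4]}\le\exp(-S^{1/8})+S^{-3/8}$. Summing over the cells of generation less than $g_0$, we also have $\mathbb E\sum_D|M'(\hat D)|^2\le g_0\eta$.

Both bounds tend to zero as $S\to\infty$. For large $S$, with probability at least $63/64$,
$$U_{(0,1/4]}\le\tfrac12,\qquad\sum_D|M'(\hat D)|^2\le1,\qquad\operatorname{Var}(M'')\le1.$$
In that case the maximal steep cells are disjoint and have total length at least $1/8$. If the bad event occurs as well, their images $\hat D$ lie in $(0,T]$, and
$$V(M;(\sigma,\tau])^{1/2}\ge c_1(\lambda/8)^{1/2}-2.$$
For suitable $c_0$ and $S_0$, this contradicts badness. ∎

**Proof of (3).** Let $G_t=\tilde q((0,t]\times D)$, where $D\subset[0,2^{-S}R]$ is a band or $D=\{0\}$. Take $u=R^2$ in Lemma 5.2. Each piece has $G$-mass at least $R^2/2$, so it meets the first condition of $(R,S)$-badness. Lemmas 5.2 and 5.5 provide a measure $\Gamma$ such that
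$$G(I)\ge k_0R^2,\quad G(I)>\Gamma(I),\quad F(I)\le\frac{G(I)}{8\sqrt S}\quad\Longrightarrow\quad V(M;I)\ge\frac{c_0}8\,G(I)\log S.\tag{14}$$
Indeed, at least $G(I)/(4R^2)$ pieces in $I$ are not bad, and at most $G(I)/(8R^2)$ pieces violate the condition on $F$. On each of the remaining good pieces the variation is at least $c_0R^2\log S$.

*Intervals with $C(I)>0$.* Fix $S\ge S_0$ and take $G=C$, $R=2^{-n}$ and $k_0=2^n$. The expected total masses of the corresponding measures $\Gamma$ are summable in $n$, so these masses tend to zero a.s. Also $F(0,T]\to0$ by dominated convergence. For every $I$ with $C(I)>0$, (14) therefore applies once $n$ is large. Letting $S\to\infty$ gives $V(M;I)=\infty$.

*Intervals with $C(I)=0$.* For a band $D=B_{r,n}$, take $S=\lfloor\sqrt n\rfloor$, $k_0=2^{n/2}$ and
$$R_l=2^{lS}r,\qquad1\le l\le S/4.$$
Then $r\le2^{-S}R_l$ and $k_0R_l^2\le2^nr^2$. Let $F_l$ and $\Gamma_{r,n,l}$ be the objects belonging to $R=R_l$. By (5),
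$$\Pi=A+\sum_{r,n,l}\Gamma_{r,n,l}\log n$$
is an error measure.

For a given $y$, at most one $l$ satisfies $2^{-S}R_l<|y|\le R_l$, and the $R_l$ below $|y|$ add up to at most $2|y|$. Therefore
$$\sum_lF_l(I)\le3A(I).\tag{15}$$

Suppose that the band is full for $(\tilde q,I)$ and that $G(I)\log n>\Pi(I)$. Then $G(I)>\Gamma_{r,n,l}(I)$ for every $l$, and $A(I)<G(I)\log n$. If $n_0$ is large enough, (15) gives an $l$ with
$$F_l(I)\le\frac{3G(I)\log n}{\lfloor S/4\rfloor}\le\frac{G(I)}{8\sqrt S}.$$
So (14) applies. Every full band thus satisfies $G(I)\log n\le c\,(V(M;I)+\Pi(I))$. By Lemma 5.1(b), the same bound holds for $w_{\tilde q}(I)$. Since $w\le64w_m$, Lemma 5.3 yields (3).

Adding the error measures obtained so far completes the proof of Proposition 3.5. ∎

### 5.4. Proofs of the theorems

Both $f=V^{1/2}$ and $f=W^{1/2}$ satisfy
$$f(X+Y)\le c\,(f(X)+f(Y)),\qquad\sup_t|\Delta X_t|\le f(X)\le c\operatorname{Var}(X).\tag{16}$$
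For $V$ this is clear. For $W$, the first inequality follows from $h_{X+Y}\le2h_X+2h_Y$ and (1). The second follows from $w(I)\ge\operatorname{tr}[X](I)$. For the third, let $v$ be the total variation on $I$. Then $h(I,r)\le\chi(v/r)$, and $\phi(\chi(x))\le cx^2$ gives $w(I)\le cv^2$.

In particular, both functionals are comparable to the sum of their values on the coordinates.

**Proof of Theorem 3.2.** By (16), removing the jumps larger than one does not affect the finiteness of $V$ or $W$. It changes $\Psi(I,\xi)$ by at most $2\nu(I\times\{|y|>1\})$, which is a finite measure in $I$. As $|\xi_k|\ge1$, (1) and the superadditivity of $\phi$ show that the finiteness of $\Sigma$ is not affected either. So let $|\Delta X|\le1$.

After localization, we may assume that $\mathbb E\operatorname{tr}[X]_T<\infty$ and $X=X_0+M+B$, where $M$ is a square-integrable martingale and $B$ has finite variation. Sum (2) and (3) over partitions, using that $V(M;\cdot)$ is superadditive. For each coordinate of $M$, this shows that $V$ and $W$ are a.s. finite together. By (16), the same holds for $X$. By Lemmas 5.1(a) and 5.3, $W(X)$ and $\widetilde W(X)$ are a.s. finite together.

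It remains to compare $\widetilde W$ with $\Sigma$. From $\Psi(I,\xi)\le2\tilde h(I,1/|\xi|)$ we get $\Sigma\le4\widetilde W$. Conversely, $1-\cos x\ge x^2/3$ for $|x|\le1$, so
$$r^{-2}\tilde q(I\times[0,r])\le3\sum_{j=1}^d\Psi(I,e_j/r),$$
where $e_1,\dots,e_d$ is the standard basis. Since the jumps are bounded by one, only radii $r\le1$ are needed in the supremum defining $w_{\tilde q}$. Lemma 5.1(a) and (1) give $\widetilde W\le c\,\Sigma$. ∎

**Proof of Theorem 3.3.** None of the three conditions depends on the large jumps, so let $|\Delta X|\le1$. We have $\Psi(I,\xi)=|I|\,\Re\psi(\xi)$, and $\phi(|I|u)\le(|I|/T)\phi(Tu)$ by (1). Hence
$$\Sigma=\sup_{|\xi|\ge1}|\xi|^{-2}\phi(T\,\Re\psi(\xi)).$$
In the same way, Lemma 5.1(a) shows that $\widetilde W$ is comparable to
$$\sup_{r\le1}r^2\phi\Big(Tr^{-2}\Big(\operatorname{tr}Q+\int_{|y|\le r}|y|^2N(dy)\Big)\Big).$$
Both quantities are deterministic. Since $\phi^{-1}(v)\sim v/\log\log v$, their finiteness is equivalent to conditions 2 and 3, respectively. Now apply Theorem 3.2 and the comparison of $\widetilde W$ with $\Sigma$ in its proof. ∎

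**Proof of Theorem 3.4.** We use Burkholder's good-$\lambda$ method [4], as Lépingle did in [10]. It suffices to treat real $M$ with $M_0=0$. Let $(f,g)$ be the pair $(V^{1/2},W^{1/2})$ in either order. If $\mathbb Eg(M)^2<\infty$, then $M$ is square-integrable and $\mathbb E[M]_T\le\mathbb Eg(M)^2$. Proposition 3.5 therefore gives
$$\mathbb Ef(M)^2\le c\,\mathbb Eg(M)^2\tag{17}$$
for every local martingale.

Let $\Delta^*_t=\sup_{s\le t}|\Delta M_s|$. The Davis decomposition [5, Chapter VII] writes $M=Y+Y'$ as a sum of local martingales with
$$|\Delta Y_t|\le4\Delta^*_{t-},\qquad\|\operatorname{Var}(Y')\|_\alpha\le c_\alpha\|\Delta^*_T\|_\alpha.$$
The process $f(Y^t)$ is adapted and increasing in $t$. The value of $f$ at the path stopped just before $t$ is $\sup_{s<t}f(Y^s)$. Thus, by (16),
$$f(Y^t)\le c\,\Big(\sup_{s<t}f(Y^s)+|\Delta Y_t|\Big).$$
The same is true for $g$.

For $\lambda>0$ and $0<\delta<1$, define
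$$\sigma=\inf\{t:f(Y^t)>\lambda\},\qquad\tau=\inf\{t:g(Y^t)\vee\Delta^*_t>\delta\lambda\},\qquad\hat Y=Y^\tau-Y^{\sigma\wedge\tau}.$$
Then $f(Y^{\sigma\wedge\tau})\le c\lambda$ and $g(\hat Y)\le c\delta\lambda1_{\{f(Y)>\lambda\}}$. By (16), there is an absolute $b>1$ such that $f(\hat Y)\ge\lambda$ on $\{f(Y)>b\lambda,\ \tau=\infty\}$. Applying (17) to $\hat Y$, we obtain
$$\mathbb P\big(f(Y)>b\lambda,\ g(Y)\vee\Delta^*_T\le\delta\lambda\big)\le c\,\delta^2\,\mathbb P(f(Y)>\lambda).$$

This remains true with $f(Y)\wedge n$ in place of $f(Y)$. Choose $\delta$ with $c\delta^2b^\alpha\le1/2$, integrate against $\alpha\lambda^{\alpha-1}d\lambda$, and let $n\to\infty$. This gives
$$\|f(Y)\|_\alpha\le c_\alpha\|g(Y)\vee\Delta^*_T\|_\alpha.$$
Finally, (16), the bound on $\operatorname{Var}(Y')$ and $\Delta^*_T\le g(M)$ yield $\|f(M)\|_\alpha\le c_\alpha\|g(M)\|_\alpha$. ∎
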